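\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\W}{\mathcal W}

\title{Gaps between boundary slopes of $p$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Bergdall and Pollack proved that if the Newton polygons of $U_p$ are uniform near the boundary of weight space, then the slopes are proportional to the valuation of the weight and form finitely many arithmetic progressions. We give a short proof which uses no trace formula, no dimension formula and no theory of overconvergent forms of critical slope. It works on one component of weight space at a time, and with any tame character.
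\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The halo conjecture, which grew out of a theorem of Buzzard and Kilford \cite{BK} and was made precise by Wan, Xiao and Zhang \cite[Conjecture 2.5]{WXZ}, describes the slopes of overconvergent modular forms near the boundary of weight space. Bergdall and Pollack split it into three statements. Their main theorem \cite[Theorem B]{BP} says that the first statement implies the other two.

The purpose of this note is to give a simpler proof of that theorem. It rests on two standard facts: overconvergent forms of small slope are classical, and classical slopes have the Atkin--Lehner symmetry. The original proof uses both facts as well. We show that its other arithmetic ingredients can be dropped, and that the theorem becomes stronger as a result.

\subsection{}
Let $p$ be any prime and let $N\geq 1$ be prime to $p$. Identify $\C$ with $\overline{\Q}_p$, and normalize the valuation by $v_p(p)=1$. Write $\Z_p^\times=\Delta\times(1+2p\Z_p)$, let $\omega$ be the projection to the finite group $\Delta$, and let $\gamma$ be a topological generator of the second factor. Put
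\[
h=|\Delta|/2,
\]
so $h=(p-1)/2$ for odd $p$ and $h=1$ for $p=2$.

A weight is a continuous character $\kappa:\Z_p^\times\to\C_p^\times$. The weights with a given restriction $\eta$ to $\Delta$ form a component $\W_\eta$ of weight space, called even if $\eta(-1)=1$. The coordinate $w(\kappa)=\kappa(\gamma)-1$ identifies $\W_\eta$ with the open unit disc. We abbreviate $v_p(w(\kappa))$ to $v(\kappa)$.

\subsection{}
Let $S_\kappa^\dagger(N)$ be the space of overconvergent cuspforms of weight $\kappa$ and tame level $\Gamma_0(N)$. On an even component $\W_\eta$ there are power series $a_i\in\Z_p[\![w]\!]$, with $a_0=1$, such that
\[
P(\kappa,t):=\det\bigl(1-tU_p\mid S^\dagger_\kappa(N)\bigr)=\sum_{i\geq 0}a_i(w(\kappa))\,t^i
\]
(see \cite{ColemanBanach,CM}). We list the finite slopes of the Newton polygon of $P(\kappa,t)$, with multiplicity, as $0\leq\nu_1(\kappa)\leq\nu_2(\kappa)\leq\dotsb$. Since $P(\kappa,t)$ is entire in $t$, a bounded interval contains only finitely many of them. The $\mu$-invariant $\mu(a_i)$ is the least valuation of a coefficient of $a_i$.

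\subsection{}
Here is the conjecture in the form considered in \cite{BP}.

\begin{conjecture}\label{conj}
For each even $\eta$ there is an $r>0$ such that the following hold on the annulus $0<v(\kappa)<r$ in $\W_\eta$.
\begin{enumerate}
\item[(a)] The Newton polygon of $P(\kappa,t)$ is determined by $v(\kappa)$, and its break points occur at the same indices for all $\kappa$.
\item[(b)] We have $\mu(a_i)=0$ at each of these indices $i$.
\item[(c)] The sequence $\{\nu_i(\kappa)/v(\kappa)\}_{i\geq1}$ is the same for all $\kappa$, and it is a finite union of arithmetic progressions.
\end{enumerate}
\end{conjecture}

Unions are taken with multiplicity. As in \cite{BP}, an arithmetic progression is infinite and its common difference is a positive integer.

\begin{maintheorem}
Let $\W_\eta$ be an even component and let $r>0$. If Conjecture \ref{conj}(a) holds on the annulus $0<v(\kappa)<r$ in $\W_\eta$, then so do Conjecture \ref{conj}(b) and (c).
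\end{maintheorem}

This contains \cite[Theorem B]{BP}, where (a) is assumed on all even components at once. The same proof handles a fixed tame character and odd components (Section \ref{subsec:tame}), which are the cases left open at the end of the introduction to \cite{BP}.

\subsection{}
Let us compare with earlier work. Bergdall and Pollack obtain (b) from the fact that $P$ is not a polynomial in $t$ modulo $p$. They prove this in tame level one using Koike's $p$-adic trace formula \cite{Koike}, and then pass to level $N$ through the characteristic $p$ theory of \cite{AIP} or through a divisibility of Fredholm series. (Their level one result \cite[Theorem A]{BP} is unconditional; we neither use nor reprove it.) For (c) they compute the slopes one unit interval at a time. Each step moves to another component, and the endpoints require the critical slope case of Coleman's control theorem.

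The idea of producing arithmetic progressions from classicality and Atkin--Lehner symmetry is due to Bergdall and Pollack and, independently, to Liu, Wan and Xiao \cite[Section 4.2]{LWX}. The latter authors prove the whole conjecture, for some radius, for definite quaternion algebras. They estimate the matrix of $U_p$ on an integral model, and match the resulting lower bound for the Newton polygon with an upper bound coming from classical forms. Diao and Yao \cite{DY} extend this method to modular forms by means of partial modular symbols. The cases $N=1$ and $p=2,3$ were settled earlier by explicit computation \cite{BK,Roe}. None of these results is used here.

\subsection{}
Our proof has two steps. First, on a circle $v(\kappa)=\text{constant}$ containing classical weights, we use only those $k$ for which the Atkin--Lehner symmetry preserves $\W_\eta$. Two reflections $s\mapsto k-1-s$ then compose to the translation $s\mapsto s+h$. At the critical slope a trivial inequality is enough.

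Second, we study the gaps between consecutive slopes. Each gap is an affine function of $v(\kappa)$, and the constant terms of these functions have a finite sum. So the distant gaps are small near the boundary. By periodicity \emph{all} the gaps are small, and the constant terms vanish. This replaces the trace formula. To our knowledge, the gap argument and the reduction to one component are new.

\section{Classical slopes}\label{sec:classical}

In this section we state the two results we quote and draw two consequences. Nothing here depends on Conjecture \ref{conj}.

\subsection{}\label{subsec:weights}
Throughout, $m$ is an integer with $m\geq2$, and $m\geq3$ if $p=2$. Set
\[
v_m=\frac1{p^{m-2}(p-1)}\quad(p\text{ odd}),\qquad v_m=\frac1{2^{m-3}}\quad(p=2).
\]
A character $\chi$ of $\Z_p^\times$ has conductor $p^m$ exactly when $\chi(\gamma)$ has order $p^{m-1}$, or $2^{m-2}$ if $p=2$. In that case $v_p(\chi(\gamma)-1)=v_m<v_p(\gamma-1)$, and so
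\[
v(z^k\chi)=v(z^k\chi^{-1})=v_m\qquad\text{for all }k\in\Z.
\]
We may choose $\chi|_\Delta$ freely. Hence for every $k$, $m$ and $\eta$ there is a $\chi$ of conductor $p^m$ with $z^k\chi\in\W_\eta$. The weight $z^k\chi^{-1}$ then lies in $\W_{\eta^{-1}\omega^{2k}}$.

\subsection{}
Write $S_k(Np^m,\chi)$ for the space of classical cuspforms of weight $k$, level $Np^m$ and character $\chi$.

\begin{theorem}\label{thm:inputs}
Let $k\geq2$, and let $\chi$ have conductor $p^m$ and satisfy $\chi(-1)=(-1)^k$.
\begin{enumerate}
\item[(a)] \textup{(Coleman)} The space $S_k(Np^m,\chi)$ embeds $U_p$-equivariantly in $S^\dagger_{z^k\chi}(N)$, and each slope $s<k-1$ has the same multiplicity in the two spaces.
\item[(b)] \textup{(Atkin--Lehner symmetry)} The multiplicity of $s$ as a slope in $S_k(Np^m,\chi)$ equals that of $k-1-s$ in $S_k(Np^m,\chi^{-1})$. In particular, these slopes lie in $[0,k-1]$.
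\end{enumerate}
\end{theorem}

Part (a) is the cuspidal case of \cite[Theorem 1.1]{ColemanHigher}. For (b), recall that $S_k(Np^m,\chi)$ has a basis of $U_p$-eigenvectors $f(d\tau)$, where $f$ is a newform of level $Mp^m$ and $dM\mid N$. Complex conjugation of $q$-expansions carries this basis to the one for $\chi^{-1}$, and $a_p(f)\overline{a_p(f)}=p^{k-1}$ by \cite[Theorem 4.6.17]{Miyake}.

\subsection{}
Let $n_\kappa(s)$ denote the multiplicity of $s$ as a slope in $S_\kappa^\dagger(N)$.

\begin{lemma}\label{lem:reflect}
Let $k$ and $\chi$ be as in Theorem \ref{thm:inputs}. If $0\leq s<k-1$ then
\[
n_{z^k\chi}(s)\leq n_{z^k\chi^{-1}}(k-1-s),
\]
with equality if $s>0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:inputs}, the left side is the multiplicity of $k-1-s$ in the subspace $S_k(Np^m,\chi^{-1})$ of $S^\dagger_{z^k\chi^{-1}}(N)$. This gives the inequality. If $s>0$, we may also apply it to $\chi^{-1}$ and $k-1-s$.
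\end{proof}

\begin{lemma}\label{lem:many}
If $\chi$ is even of conductor $p^m$, then $S^\dagger_{z^{16}\chi}(N)$ has at least $m+1$ slopes in $[0,15]$.
\end{lemma}
\begin{proof}
Let $E\neq0$ be an Eisenstein series of weight $4$, level $p^m$ and character $\chi$, and let $D=q\prod_{n\geq1}(1-q^n)^{24}$. The forms $E(\tau)D(p^j\tau)$, for $0\leq j\leq m$, lie in $S_{16}(Np^m,\chi)$. They vanish to different orders at $\infty$, so they are linearly independent. Now apply Theorem \ref{thm:inputs}.
\end{proof}

\section{Arithmetic progressions and $\mu$-invariants}\label{sec:proof}

In this section we prove the Main Theorem. Fix an even $\eta$, and assume Conjecture \ref{conj}(a) on the annulus $0<v(\kappa)<r$ in $\W_\eta$. For rational $v\in(0,r)$ we may then write $\nu_i(v)$ for the $i$-th slope at any $\kappa\in\W_\eta$ with $v(\kappa)=v$. We only consider $m$ large enough that $v_m<r$.

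\subsection{}
We start on a single circle $v(\kappa)=v_m$.

\begin{proposition}\label{prop:period}
Let $n(s)$ be the multiplicity of $s$ in the sequence $\{\nu_i(v_m)\}_{i\geq1}$. Then
\[
n(s)=n(s+h)\ \text{ for } s>0,\qquad\text{and}\qquad n(0)\leq n(h).
\]
Hence this sequence is a non-empty finite union of arithmetic progressions with common difference $h$.
\end{proposition}
\begin{proof}
Write $\eta=\omega^b$ on $\Delta$. Given $s\geq0$, choose an integer $k>s+1$ with $k\equiv b\bmod h$. Since $\omega$ has order $2h$, we have $\eta^{-1}\omega^{2k}=\eta^{-1}\omega^{2(k+h)}=\eta$. By Section \ref{subsec:weights}, we can therefore apply Lemma \ref{lem:reflect} with $k$, and then with $k+h$, so that all the weights involved lie in $\W_\eta$ and have $v(\kappa)=v_m$. We get
\[
n(s)\leq n(k-1-s)=n(s+h),
\]
with equality throughout if $s>0$.

Thus the slopes consist of $n(s)$ progressions starting at $s$, for each $s\in[0,h)$, together with $n(h)-n(0)$ progressions starting at $h$. There are finitely many because $P$ is entire, and at least one by Lemma \ref{lem:many}.
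\end{proof}

Put $\nu_0(v)=0$, and define the \emph{gaps} by $g_i(v)=\nu_i(v)-\nu_{i-1}(v)\geq0$ for $i\geq1$.

\begin{corollary}\label{cor:gaps}
For every $j\geq1$ we have $g_j(v_m)\leq\limsup_{i\to\infty}g_i(v_m)\leq h$.
\end{corollary}
\begin{proof}
The open interval $(\nu_{j-1}(v_m),\nu_j(v_m))$ contains no slope, so neither do its translates by $h,2h,3h,\dotsc$. Since the slopes tend to infinity, infinitely many gaps are at least $g_j(v_m)$. The second inequality holds because the slopes include a progression with common difference $h$.
\end{proof}

\subsection{}
Next we let $v$ vary. The following is the usual consequence of Weierstrass preparation (compare \cite[Lemma 3.2]{BP}).

\begin{lemma}\label{lem:affine}
Each $\nu_j(v)$ is an affine function of $v$. If $\nu_j(0)$ denotes its constant term and $i$ is the index of a break point, then $\mu(a_i)=\nu_1(0)+\dotsb+\nu_i(0)$.
\end{lemma}
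\begin{proof}
Let $i$ be zero or the index of a break point. Factor $a_i$ as a unit of $\Z_p[\![w]\!]$ times $p^{\mu(a_i)}(w-w_1)\dotsm(w-w_\lambda)$, with all $v_p(w_l)>0$. By Conjecture \ref{conj}(a), $a_i$ has no zero on the annulus, so $v_p(w_l)\geq r$. For $v_p(w)=v\in(0,r)$ this gives
\[
\nu_1(v)+\dotsb+\nu_i(v)=v_p(a_i(w))=\mu(a_i)+\lambda v.
\]
By Proposition \ref{prop:period} there are infinitely many break points. So each $\nu_j(v)$ is the slope of a segment whose endpoints have fixed indices and heights affine in $v$. Both claims follow.
\end{proof}

\subsection{}
We now come to the key point.

\begin{proposition}\label{prop:zero}
We have $\nu_j(0)=0$ for all $j$.
\end{proposition}
\begin{proof}
The gaps are affine and non-negative, so $g_i(0)\geq0$. By Lemma \ref{lem:many}, $\nu_j(v_m)\leq15$ once $m\geq j$. Letting $m\to\infty$ gives
\[
g_1(0)+\dotsb+g_j(0)=\nu_j(0)\leq15\qquad\text{for all }j.
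\]
Hence $g_i(0)\to0$ as $i\to\infty$. Fix $m_0$ with $u:=v_{m_0}<r$. Since $g_i$ is affine,
\[
g_i(v_m)=\Bigl(1-\frac{v_m}{u}\Bigr)g_i(0)+\frac{v_m}{u}\,g_i(u).
\]
Using Corollary \ref{cor:gaps} at $v_m$ and then at $u$, we find for every $j$ that
\[
g_j(v_m)\leq\limsup_{i\to\infty}g_i(v_m)=\frac{v_m}{u}\limsup_{i\to\infty}g_i(u)\leq\frac{h\,v_m}{u}.
\]
Letting $m\to\infty$ shows that $g_j(0)=0$ for all $j$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lemma \ref{lem:affine} and Proposition \ref{prop:zero} give (b). They also show that $\nu_j(v)/v$ is independent of $v\in(0,r)$. Taking $v=v_m$ and applying Proposition \ref{prop:period}, we see that these ratios form a finite union of arithmetic progressions whose common difference is the integer $h/v_m$. This is (c).
\end{proof}

\begin{remark}
Crude as it is, Lemma \ref{lem:many} cannot be omitted. The series $\prod_{i\geq1}(1-p^it)$, viewed as constant in $\kappa$, satisfies Conjecture \ref{conj}(a) and Lemma \ref{lem:reflect}, but neither (b) nor (c).
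\end{remark}

\section{Complements}

The proof of the Main Theorem is complete. We end by extending it to tame characters and by recovering the explicit form of the progressions.

\subsection{}\label{subsec:tame}
Let $\psi$ be a Dirichlet character modulo $N$, and let $\eta$ satisfy $\eta(-1)=\psi(-1)$. The Fredholm series of $U_p$ on overconvergent cuspforms of tame level $\Gamma_1(N)$ and tame character $\psi$ has coefficients in $\Z_p[\psi][\![w]\!]$, so Conjecture \ref{conj} makes sense for it.

\begin{theorem}
The Main Theorem holds on $\W_\eta$ for forms of tame character $\psi$.
\end{theorem}
\begin{proof}
Replace the classical spaces in Section \ref{sec:classical} by $S_k(Np^m,\psi\chi^{\pm1})$, where now $\psi\chi(-1)=(-1)^k$. Theorem \ref{thm:inputs}(a) holds by the same reference. By \cite[Theorem 4.6.16]{Miyake}, the Atkin--Lehner operator at $p$ matches the newforms $f$ of character $\psi\chi$ with the newforms of the same level and character $\psi\chi^{-1}$, and the partner of $f$ has $U_p$-eigenvalue $\psi(p)\overline{a_p(f)}$. So Theorem \ref{thm:inputs}(b) holds too. In Lemma \ref{lem:many}, assume that $\psi\chi$ is even and take $E$ of level $Np^m$ and character $\psi\chi$. Section \ref{sec:proof} then applies without change.
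\end{proof}

Summing Lemma \ref{lem:reflect} over $\psi$ treats the full space of tame level $\Gamma_1(N)$ in the same way.

\subsection{}
Return to tame level $\Gamma_0(N)$, and let $e$ be the number of cusps of $X_0(N)$. In \cite[Section 3]{BP} the progressions are also identified in terms of weight two forms, as predicted in \cite[Remark 2.7]{WXZ}. This refinement involves every even component. It too can be proved without the critical slope case of Coleman's theorem, if one allows a dimension formula.

\begin{proposition}
Assume Conjecture \ref{conj}(a) on $0<v(\kappa)<r$ in every even component. Let $\chi$ be even of conductor $p^m$, with $v_m<r$. Then the slopes in $S^\dagger_{z^2\chi}(N)$ consist of $e$ copies of $1,2,3,\dotsc$ together with the numbers $j+s$, where $j\geq0$ is an integer and $s$ runs over the slopes in $S_2(Np^m,\chi\omega^{-2j})$.
\end{proposition}
\begin{proof}
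Let $c(s)$ be the multiplicity of $s$ in $S_2(Np^m,\chi)$, and put
\[
\delta(s)=n_{z^2\chi}(s)-n_{z^2\chi\omega^{-2}}(s-1)-c(s).
\]
It suffices to show that $\delta(1)=e$ and that $\delta(s)=0$ for $s\neq1$, since we may then iterate with $\chi\omega^{-2}$ in place of $\chi$. For $s<1$ this is Theorem \ref{thm:inputs}(a).

For $k\geq2$, the weights $z^2\chi$ and $z^2\chi\omega^{-2}$ have the same slopes as $z^{k+1}\chi\omega^{1-k}$ and $z^k\chi\omega^{-k}$, respectively. Lemma \ref{lem:reflect} relates both of these to the component indexed by $\chi^{-1}\omega^{2k}|_\Delta$. Let $n'_k$ be the multiplicity function on the circle $v(\kappa)=v_m$ in that component. If $s>1$, choose $k>s$ to get $\delta(s)=n_k'(k-s)-n_k'(k-s)=0$.

It remains to find $\delta(1)$. Write $d_k(\theta)=\dim S_k(Np^m,\theta)$. Theorem \ref{thm:inputs} gives
\[
d_3(\chi\omega^{-1})=n'_2(0)+\sum_{s<2}n_{z^2\chi}(s),\qquad
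d_2(\chi\omega^{-2})=n'_2(0)+\sum_{s<1}n_{z^2\chi\omega^{-2}}(s).
\]
Therefore
\begin{equation}\label{eq:delta}
\delta(1)=\sum_{s<2}\delta(s)=d_3(\chi\omega^{-1})-d_2(\chi\omega^{-2})-d_2(\chi).
\end{equation}
For $\theta$ of conductor $p^m$ and of the appropriate parity, the Cohen--Oesterl\'e formula \cite{CO} reads
\[
d_2(\theta)=\frac I{12}-e-\frac14\sum_{x^2+1=0}\theta(x)-\frac13\sum_{y^2+y+1=0}\theta(y),\qquad
d_3(\theta)=\frac I6-e+\frac13\sum_{y^2+y+1=0}\theta(y).
\]
Here $I$ is the index of $\Gamma_0(Np^m)$ in $\mathrm{SL}_2(\Z)$, and $x,y\in\Z/Np^m\Z$. As $m\geq2$, the sums are empty if $p\leq 3$. For $p\geq5$ we have $1+\omega^{-2}(x)=0$ and $1+\omega^{-1}(y)+\omega^{-2}(y)=0$. So the sums cancel in \eqref{eq:delta}, as do the multiples of $I$, leaving $\delta(1)=e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIP}
F.~Andreatta, A.~Iovita and V.~Pilloni.
Le halo spectral.
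{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 51:603--655, 2018.

\bibitem{BP}
J.~Bergdall and R.~Pollack.
Arithmetic properties of Fredholm series for $p$-adic modular forms.
{\em Proc. Lond. Math. Soc. (3)}, 113:419--444, 2016. arXiv:1506.05307.

\bibitem{BK}
K.~Buzzard and L.~J.~P. Kilford.
The 2-adic eigencurve at the boundary of weight space.
{\em Compos. Math.}, 141:605--619, 2005.

\bibitem{CO}
H.~Cohen and J.~Oesterl\'e.
Dimensions des espaces de formes modulaires.
In {\em Modular functions of one variable VI}, Lecture Notes in Math. 627, pages 69--78. Springer, 1977.

\bibitem{ColemanHigher}
R.~F. Coleman.
Classical and overconvergent modular forms of higher level.
{\em J. Th\'eor. Nombres Bordeaux}, 9:395--403, 1997.

\bibitem{ColemanBanach}
R.~F. Coleman.
$p$-adic Banach spaces and families of modular forms.
{\em Invent. Math.}, 127:417--479, 1997.

\bibitem{CM}
R.~F. Coleman and B.~Mazur.
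The eigencurve.
In {\em Galois representations in arithmetic algebraic geometry}, London Math. Soc. Lecture Note Ser. 254, pages 1--113. Cambridge Univ. Press, 1998.

\bibitem{DY}
H.~Diao and Z.~Yao.
The halo conjecture for $\mathrm{GL}_2$.
Preprint, 2023. arXiv:2302.07987.

\bibitem{Koike}
M.~Koike.
On some $p$-adic properties of the Eichler--Selberg trace formula.
{\em Nagoya Math. J.}, 56:45--52, 1975.

\bibitem{LWX}
R.~Liu, D.~Wan and L.~Xiao.
The eigencurve over the boundary of weight space.
{\em Duke Math. J.}, 166:1739--1787, 2017. arXiv:1412.2584.

\bibitem{Miyake}
T.~Miyake.
{\em Modular forms}.
Springer, 1989.

\bibitem{Roe}
D.~Roe.
The 3-adic eigencurve at the boundary of weight space.
{\em Int. J. Number Theory}, 10:1791--1806, 2014.

\bibitem{WXZ}
D.~Wan, L.~Xiao and J.~Zhang.
Slopes of eigencurves over boundary disks.
{\em Math. Ann.}, 369:487--537, 2017. arXiv:1407.0279.

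\end{thebibliography}

\end{document}
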